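# Sampled Backpropagation and the Oracle Complexity of Optimization on Computation Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many objectives are computed by $n$ nonlinear nodes that feed one another, as in a long recurrence or a layered network. Backpropagation evaluates every node to produce one gradient. Variance reduction avoids this cost for finite sums, but it does not apply directly to a graph, where the input of a sampled node depends on nodes that were not sampled.

We study stable acyclic graphs with black-box smooth nodes and a known wiring matrix $W$. Put $\rho=1+\|W\|_F$. We give a sampled form of backpropagation that finds an $\varepsilon$-stationary point with $O(n+\sqrt n\,\rho/\varepsilon^2)$ node evaluations. For a convex objective, an accelerated version finds an $\varepsilon$-solution with $O(n+n^{3/4}\sqrt{\rho/\varepsilon})$ evaluations. For every dense wiring with $\|W\|_F\ge1/2$, both bounds are optimal among all randomized algorithms, up to constant factors. In particular, a residual recurrence of length $n$ has complexity $\Theta(n+\sqrt n/\varepsilon^2)$, against $O(n/\varepsilon^2)$ for backpropagation through time. For layers joined by dense orthogonal matrices, full backpropagation is already optimal.

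## 1 Introduction

Stochastic methods are effective on finite sums because each term can be evaluated without the others. This fails when the pieces of an objective feed one another. The usual method then makes a complete forward and backward pass for each gradient step. We ask when these complete passes are necessary, and how much can be saved when they are not.

The problem we study is
$$\min_{x\in\mathcal E}\ \Phi(x)=f(x)+h(x),\qquad f(x)=\frac1n\sum_{i=1}^nF_i(u_i(x),x),\tag{1.1}$$
where the input of node $i$ is
$$u_i(x)=\sum_{j<i}W_{ij}\,G_j(u_j(x),x).\tag{1.2}$$
Here $\mathcal E$ and $\mathcal U$ are Euclidean spaces, and $F_i:\mathcal U\times\mathcal E\to\mathbb R$ and $G_i:\mathcal U\times\mathcal E\to\mathcal U$ are continuously differentiable. The *wiring* $W\in\mathbb R^{n\times n}$ is known and strictly lower triangular. The function $h$ is known, closed and convex, with a nonempty closed domain $X$.

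One *call* takes $(i,u,x)\in[n]\times\mathcal U\times X$ and returns the values and first derivatives of $F_i$ and $G_i$ at $(u,x)$. We count calls. Linear operations with $W$, proximal maps of $h$ and projections onto $X$ are not counted.

Three examples show the range of the model. Appendix A checks our assumptions for them.

**Example I: residual recurrences.** If $W_{ij}=1/n$ for $j<i$, then (1.2) reads
$$u_1=0,\qquad u_{i+1}=u_i+\tfrac1nG_i(u_i,x).$$
This covers residual networks with shared parameters and parameter fitting in discretized differential equations. The maps $G_i$ may vary arbitrarily with $i$. A terminal loss is obtained by appending $n$ nodes with $G_i=0$ and rescaling. Here $1/2\le\|W\|_F\le1$ for $n\ge2$.

**Example II: layered graphs.** Take a fixed number $p\ge2$ of layers of width $w$, with consecutive layers completely joined. Weights $\pm1/w$ give $\|W\|_F=\sqrt{p-1}$, and include nested averages. Orthogonal blocks with entries $\pm1/\sqrt w$ give $\|W\|_F=\Theta(\sqrt n)$.

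**Example III: the Cox partial likelihood.** Order $n$ subjects by decreasing observed time, without ties. Let $s_i(x)$ be possibly nonlinear scores and $\delta_i$ event indicators. Up to an additive constant, the loss is
$$\frac1n\sum_i\delta_i\Big[\log\Big(\frac1i\sum_{j\le i}e^{s_j(x)}\Big)-s_i(x)\Big].$$
It has the form (1.1) with $G_j=e^{s_j}$ and $W_{ij}=1/i$ for $j<i$, so $\|W\|_F^2\le\ln n$.

### 1.1 Related Work

**Approaches with complete passes.** Reverse-mode differentiation [1] computes $\nabla f$ with $O(n)$ calls. Gradient descent and Nesterov's method [2] then give the first row of Table 1. We know of no better bounds for general graphs, or for Example I without regularity in $i$. Parallel-in-time methods [3] shorten the sequential computation but still evaluate every step.

**Approaches for sums and nested averages.** The recursive estimator of SARAH and SPIDER [4, 5] saves a factor $\sqrt n$ on nonconvex finite sums. Katyusha X [6] saves $n^{1/4}$ on convex sums of nonconvex terms. Zhou and Gu [7] proved corresponding lower bounds under average smoothness.

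The closest upper bound to ours is that of Zhang and Xiao [8], who extend SPIDER to nested averages. Their method visits every level at each step, so it saves nothing on a chain of $n$ levels. For strongly convex two-level problems, Lian, Wang and Liu [9] and Xu and Xu [10] control the bias of a snapshot-based estimator with a batch quadratic in the condition number. We use that batch size when restarting from a snapshot in Section 5.

**Approaches that sample inside a graph.** Stochastic depth [11] skips layers and thereby changes the training objective. Randomized automatic differentiation [12] samples paths in the backward pass after a complete forward pass. Variance reduction of activations and backpropagated signals has been used for graph convolutional networks [13, 14], again with every layer visited. Randomized Euler schemes [15] sample in time to solve a single initial value problem. For Example III, recent work [16] groups risk sets and bounds the resulting approximation error.

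**Table 1.** Number of calls, showing the dependence on $n$, $\varepsilon$ and $\rho=1+\|W\|_F$.

| Method | Graphs | Nonconvex $f$ | Convex $f$ |
|---|---|---|---|
| Complete passes [1, 2] | all | $n/\varepsilon^2$ | $n/\sqrt\varepsilon$ |
| SPIDER [5], Katyusha X [6] | no edges | $n+\sqrt n/\varepsilon^2$ | $n+n^{3/4}/\sqrt\varepsilon$ |
| Nested SPIDER [8] | fixed number of nested averages | $n+\sqrt n/\varepsilon^2$ | – |
| This paper, upper bound | all | $n+\sqrt n\rho/\varepsilon^2$ | $n+n^{3/4}\sqrt{\rho/\varepsilon}$ |
| This paper, lower bound | each dense $W$, $\lVert W\rVert_F\ge1/2$ | $n+\sqrt n\rho/\varepsilon^2$ | $n+n^{3/4}\sqrt{\rho/\varepsilon}$ |

### 1.2 Our Contributions

- First, we give a sampled forward and backward pass for acyclic graphs of any depth. Its gradient estimate is biased, but the residuals of the forward and adjoint equations are martingales. Their variance is governed by $\|W\|_F$.
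- Second, we obtain the upper bounds in Table 1, without logarithmic factors. They improve on complete passes polynomially whenever $\|W\|_F\le n^{1/2-c}$ for some $c>0$. For Example III with bounded smooth scores, the nonconvex bound is $O(n+\sqrt n\log^{3/2}n/\varepsilon^2)$.
- Third, we prove matching lower bounds separately for each dense wiring. They hold for all randomized algorithms, including those that query a node at inputs the graph would never produce.

### 1.3 Notation and organization

Norms are Euclidean or spectral, except for the Frobenius norm $\|W\|_F$. For a stack $z=(z_1,\dots,z_n)$ with one vector per node, we normalize: $\|z\|^2=\frac1n\sum_i\|z_i\|^2$. Matrices act on stacks blockwise. For a random vector, $|Z|_2=(\mathbb E\|Z\|^2)^{1/2}$. A function is $L$-smooth if its gradient is $L$-Lipschitz.

**Definition 1.** A random point $\bar x\in X$ is *$\varepsilon$-stationary* if $\mathbb E\operatorname{dist}(0,\nabla f(\bar x)+\partial h(\bar x))^2\le\varepsilon^2$. It is an *$\varepsilon$-solution* if $\mathbb E\Phi(\bar x)-\inf\Phi\le\varepsilon$.

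**Definition 2.** A wiring is *$\vartheta$-dense*, for $0<\vartheta\le1$, if at least $\vartheta n$ rows each have at least $\vartheta n$ entries of modulus at least $\vartheta\|W\|_F/n$.

Example I is $1/4$-dense, and both wirings of Example II are $1/p$-dense.

Section 2 states the assumptions, the method and the main theorem. Section 3 analyzes the estimator. Sections 4 and 5 treat nonconvex and convex objectives, and Section 6 proves the lower bounds.

## 2 The algorithm, main complexity result, and a proof sketch

Let $H_i(u,x,q)=F_i(u,x)+\langle q,G_i(u,x)\rangle$. By the chain rule, the adjoints $q_j(x)$ and the gradient satisfy
$$q_j(x)=\sum_{i>j}W_{ij}\nabla_uH_i(u_i(x),x,q_i(x)),\qquad \nabla f(x)=\frac1n\sum_i\nabla_xH_i(u_i(x),x,q_i(x)).\tag{2.1}$$
We make three assumptions, with known constants $B\ge1$, $L>0$ and $Q\ge0$.

**Assumption 2.1.** $\|W\|\le B$, and each $G_i$ is $B$-Lipschitz.

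**Assumption 2.2.** There are numbers $b_i\le B$ such that each $G_i(\cdot,x)$ is $b_i$-Lipschitz and
$$\|(I-WJ)^{-1}\|\le B,\qquad\|(I-W^\top J)^{-1}\|\le B$$
for every block-diagonal $J$ with $\|J_i\|\le b_i$.

**Assumption 2.3.** $\|q_i(x)\|\le Q$ for all $i$ and $x\in X$. Each $H_i(\cdot,\cdot,q)$ is $L$-smooth when $\|q\|\le Q$.

Assumption 2.2 says that perturbations do not explode along the graph. Constants hidden in our upper bounds depend only on $B$, and polynomially.

Let $\Pi$ be the projection onto the ball of radius $Q$ in $\mathcal U$. Define the stacks $G(u,x)$, $H^u(u,x,q)$ and $H^x(u,x,q)$ by their $i$-th entries
$$G_i(u_i,x),\qquad \nabla_uH_i(u_i,x,\Pi q_i),\qquad\nabla_xH_i(u_i,x,\Pi q_i).$$
The last two are $L$-Lipschitz in $(u_i,x)$. In $q_i$ they are $b_i$-Lipschitz and $B$-Lipschitz, respectively.

A *state* is a tuple $S=(x,u,q,g)$ with $x\in X$. The *exact state* at $x$ is $(x,u(x),q(x),\nabla f(x))$, and it costs at most $2n$ calls. Algorithm 1 moves a state to a new point without a complete pass.

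> **Algorithm 1: sampled backpropagation**
>
> **Sweep**$(M,Y,Y',z,m)$, where $M\in\{W,W^\top\}$ and the maps $Y,Y'$ act node by node:
>
> 1. Put $c_j=\sum_iM_{ij}^2$ and $p_j=\min\{1,4B^4mc_j\}$. Draw independent $\xi_j\sim\mathrm{Bernoulli}(p_j)$.
> 2. In the triangular order of $M$, set
> $$z_i'=z_i+\sum_{j:\,\xi_j=1}\frac{M_{ij}}{p_j}\big(Y_j'(z_j')-Y_j(z_j)\big).$$
> 3. Return $z'$.
>
> **Move**$((x,u,q,g),x',m)$, where $m\ge1$ is an integer:
>
> 1. $u'=\mathrm{Sweep}(W,\,G(\cdot,x),\,G(\cdot,x'),\,u,\,m)$.
> 2. $q'=\mathrm{Sweep}(W^\top,\,H^u(u,x,\cdot),\,H^u(u',x',\cdot),\,q,\,m)$.
> 3. Draw $m$ independent uniform indices $i$. Let $g'$ be $g$ plus the average of $H^x_i(u',x',q')-H^x_i(u,x,q)$ over them.
> 4. Return $(x',u',q',g')$.

Only sampled nodes are evaluated, twice each. A Move therefore costs at most $16B^4m\rho^2$ calls in expectation. Our optimization methods are built from the following epoch.

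> **Algorithm 2: Epoch**$(\widetilde S,x_0,m,\psi)$
>
> Input: the exact state $\widetilde S$ at a snapshot $\tilde x$, a point $x_0\in X$, and a closed convex $\psi$ with domain $X$.
>
> 1. $S_0=\mathrm{Move}(\widetilde S,x_0,m^2)$.
> 2. For $t=0,\dots,m-1$, with $g_t$ the last entry of $S_t$:
>    - $x_{t+1}=\arg\min_x\ \langle g_t,x\rangle+\psi(x)+\bar L\|x-x_t\|^2$, where $\bar L=28B^6L$;
>    - $a_{t+1}=-g_t-2\bar L(x_{t+1}-x_t)$, which lies in $\partial\psi(x_{t+1})$;
>    - $S_{t+1}=\mathrm{Move}(S_t,x_{t+1},m)$.
> 3. Return the last point $x_m$ and the random pair $(\bar x,\bar a)=(x_t,a_t)$, with $t$ uniform in $[m]$.

**Theorem 2.1 (main result).** Let Assumptions 2.1–2.3 hold, and let $x_0\in X$ be given.

(a) If $\Phi(x_0)-\inf\Phi\le\Delta$, an $\varepsilon$-stationary point can be found with
$$O\big(n+\sqrt n\,\rho\,L\Delta/\varepsilon^2\big)$$
calls in expectation.

(b) If $f$ is convex on $X$ and $\Phi$ has a minimizer within distance $D$ of $x_0$, an $\varepsilon$-solution can be found with
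$$O\big(n+n^{3/4}\sqrt{\rho LD^2/\varepsilon}\big)$$
calls in expectation.

(c) Fix any $\vartheta$-dense $W$ with $\|W\|\le B$ and $\|W\|_F\ge1/2$. Over the instances with this wiring, in all dimensions, bound (a) is optimal when $\varepsilon^2<L\Delta$, and bound (b) is optimal when $\varepsilon<LD^2/4$. Optimality is among all randomized algorithms, up to a factor depending only on $B$ and $\vartheta$.

**A proof sketch.** *First*, stability bounds the gradient error by the residuals of (1.2) and (2.1). *Second*, acyclicity makes the input of a node independent of its own coin, so the residuals have centered increments. *Third*, an epoch of length $m\approx\sqrt n/\rho$ costs $O(n)$ calls and has the descent guarantee of $m$ exact gradient steps. In the convex case, this gives one proximal step with parameter about $L\rho/\sqrt n$, which we accelerate. *Finally*, we embed a hard chain function of that smoothness in the graph, so that discovering each link takes $\Omega(n)$ calls.

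## 3 Preparatory lemmas

Call a map $Y(z)=(Y_i(z_i))_i$ *admissible* if each $Y_i$ is $b_i$-Lipschitz. All maps passed to Sweep are admissible.

**Lemma 3.1.** Let $M\in\{W,W^\top\}$, let $Y$ be admissible, and put $e(z)=z-MY(z)$. Then $\|z-z'\|\le B\|e(z)-e(z')\|$.

*Proof.* Choose $J_i$ of rank at most one with $J_i(z_i-z_i')=Y_i(z_i)-Y_i(z_i')$ and $\|J_i\|\le b_i$. Then $e(z)-e(z')=(I-MJ)(z-z')$, and Assumption 2.2 applies. ∎

The residuals of a state are
$$e^u=u-WG(u,x),\qquad e^q=q-W^\top H^u(u,x,q),\qquad e^g=g-\frac1n\sum_iH_i^x(u,x,q).$$
They vanish at an exact state, because $\Pi q_i(x)=q_i(x)$.

**Lemma 3.2.** Every state satisfies
$$\|g-\nabla f(x)\|\le2B^4L\|e^u\|+B^2\|e^q\|+\|e^g\|.\tag{3.1}$$
Moreover, $f$ is $\bar L$-smooth on $X$.

*Proof.* Lemma 3.1 gives $\|u-u(x)\|\le B\|e^u\|$. The residual of $q(x)$ under the map $H^u(u,x,\cdot)$ has norm at most $BL\|u-u(x)\|$. A second use of Lemma 3.1 gives
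$$\|q-q(x)\|\le B\|e^q\|+B^3L\|e^u\|.$$
Substituting both bounds into $\|g-\nabla f(x)\|\le\|e^g\|+L\|u-u(x)\|+B\|q-q(x)\|$ proves (3.1).

Now take the state $(x,u(x'),q(x'),\nabla f(x'))$ and put $r=\|x-x'\|$. Its residuals have norms at most $B^2r$, $BLr$ and $Lr$. Hence $\|\nabla f(x')-\nabla f(x)\|\le4B^6Lr$. ∎

The next lemma is where acyclicity enters.

**Lemma 3.3.** Let $Y,Y'$ be admissible and $z'=\mathrm{Sweep}(M,Y,Y',z,m)$. Put
$$c=\|Y'(z)-Y(z)\|,\qquad\eta=[z'-MY'(z')]-[z-MY(z)].$$
Then $\mathbb E\eta=0$, $\ |\eta|_2\le2Bc/\sqrt m$, and $|z'-z|_2\le3B^2c$.

*Proof.* Define $\delta_j=Y_j'(z_j')-Y_j(z_j)$ for every $j$, sampled or not. Then
$$\eta_i=\sum_{j:\,c_j>0}M_{ij}\Big(\frac{\xi_j}{p_j}-1\Big)\delta_j.$$
Since $M$ is strictly triangular, $\delta_j$ depends only on coins that precede $\xi_j$ in the sweep. The summands are thus martingale differences. It follows that $\mathbb E\eta=0$ and
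$$|\eta|_2^2=\frac1n\sum_{j:\,c_j>0}c_j\frac{1-p_j}{p_j}\,\mathbb E\|\delta_j\|^2\le\frac{|\delta|_2^2}{4B^4m}.\tag{3.2}$$
Under the map $Y'$, the residuals of $z'$ and $z$ differ by $\eta+M(Y'(z)-Y(z))$. By Lemma 3.1,
$$\|z'-z\|\le B\|\eta\|+B^2c.\tag{3.3}$$
Therefore $\|\delta\|\le c+B\|z'-z\|\le2B^3c+B^2\|\eta\|$. Inserting this in (3.2) gives $|\eta|_2\le Bc/\sqrt m+|\eta|_2/2$. The coins have finitely many outcomes, so $|\eta|_2$ is finite and the second claim follows. The third follows from (3.3). ∎

**Lemma 3.4.** Start from the exact state at $x_0$. Apply Move successively with fixed parameters $m_0,m_1,\dots$ to points $x_1,x_2,\dots$, each of which may depend on the past. Then
$$\mathbb E\|g_t-\nabla f(x_t)\|^2\le\bar L^2\sum_{s<t}\frac{\mathbb E\|x_{s+1}-x_s\|^2}{m_s}.$$

*Proof.* Condition on the past and consider one Move with $r=\|x'-x\|$. Let $\eta^u,\eta^q,\eta^g$ be the increments of the residuals.

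In the forward sweep, $c\le Br$. Lemma 3.3 gives
$$|\eta^u|_2\le2B^2r/\sqrt m,\qquad|u'-u|_2\le3B^3r.$$
In the backward sweep, $c\le L(\|u'-u\|+r)$, so $|c|_2\le4B^3Lr$. Applying Lemma 3.3 conditionally on the forward sweep gives
$$|\eta^q|_2\le8B^4Lr/\sqrt m,\qquad|q'-q|_2\le12B^5Lr.$$
Consequently,
$$|H^x(u',x',q')-H^x(u,x,q)|_2\le4B^3Lr+12B^6Lr\le16B^6Lr.$$
The increment $\eta^g$ is the error of an $m$-sample mean of this stack, so $|\eta^g|_2\le16B^6Lr/\sqrt m$.

All three increments have conditional mean zero, so their second moments add over successive Moves. The claim follows from (3.1) and Minkowski's inequality, since $4B^6+8B^6+16B^6=28B^6$. ∎

This bound has the form needed for the descent argument of [5].

**Lemma 3.5.** Let $\phi=f+\psi$. An Epoch costs at most $32B^4m^2\rho^2$ calls in expectation, and
$$\mathbb E\|\nabla f(\bar x)+\bar a\|^2\le\frac{32\bar L}m\big(\phi(x_0)-\mathbb E\phi(x_m)\big)+\frac{32\bar L^2}{m^2}\|x_0-\tilde x\|^2.\tag{3.4}$$

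*Proof.* The cost follows from that of Move. Put
$$d_t=x_{t+1}-x_t,\quad e_t=g_t-\nabla f(x_t),\quad V=\sum_{t<m}\mathbb E\|d_t\|^2,\quad V_0=\|x_0-\tilde x\|^2/m.$$
By Lemma 3.4, $\sum_{t<m}\mathbb E\|e_t\|^2\le\bar L^2(V_0+V)$.

Convexity gives $\psi(x_{t+1})-\psi(x_t)\le\langle a_{t+1},d_t\rangle$. With the smoothness of $f$, this yields
$$\phi(x_{t+1})-\phi(x_t)\le-\langle e_t,d_t\rangle-\tfrac32\bar L\|d_t\|^2\le\frac{\|e_t\|^2}{2\bar L}-\bar L\|d_t\|^2.$$
Summing over $t$, we get
$$V\le V_0+\frac2{\bar L}\big(\phi(x_0)-\mathbb E\phi(x_m)\big).$$
Also $\|\nabla f(x_{t+1})+a_{t+1}\|\le\|e_t\|+3\bar L\|d_t\|$, whose square is at most $4\|e_t\|^2+12\bar L^2\|d_t\|^2$. The left side of (3.4) is therefore at most $16\bar L^2(V_0+V)/m$. Substituting the bound on $V$ finishes the proof. ∎

## 4 Convergence result for nonconvex objectives

In this section and the next, let $m=2^J$, where $J$ is the least nonnegative integer with $2^J\ge\sqrt n/\rho$. Since $\rho\le2B\sqrt n$, we have $m\rho\le2B\sqrt n$. An Epoch of length $m$ thus costs $O(n)$ calls in expectation.

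*Proof of Theorem 2.1(a).* Run $K=\lceil32\bar L\Delta/(m\varepsilon^2)\rceil$ Epochs with $\psi=h$. The first starts at $x_0$, and each later one starts at the last point of its predecessor. Each uses its starting point as the snapshot. Output the random point of a uniformly chosen Epoch.

The last term of (3.4) vanishes and the first telescopes. The output therefore satisfies
$$\mathbb E\|\nabla f(\bar x)+\bar a\|^2\le\frac{32\bar L\Delta}{mK}\le\varepsilon^2,\qquad\bar a\in\partial h(\bar x).$$
The expected cost is $O(nK)=O(n+\sqrt n\rho L\Delta/\varepsilon^2)$. ∎

## 5 Acceleration for convex objectives

Assume now that $f$ is convex on $X$. No convexity of individual nodes is needed. We first compute an approximate proximal point by repeatedly halving a regularizer, as in [17]. All stages share one snapshot, so their costs form a geometric series.

> **Algorithm 3: Prox**$(z)$
>
> 1. Let $\tilde x$ be the projection of $z$ onto $X$. Compute its exact state $\widetilde S$, and put $y_{-1}=\tilde x$.
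> 2. For $j=0,\dots,J$, put $\lambda_j=100\bar L/2^j$, and let $(y_j,a_j)$ be the random pair of
> $$\mathrm{Epoch}\big(\widetilde S,\ y_{j-1},\ 2^j,\ h+\tfrac{\lambda_j}2\|\cdot-z\|^2\big).$$
> 3. With $\lambda=\lambda_J$, return $y=y_J$ and $v=\nabla f(y)+a_J-\lambda(y-z)$.

**Lemma 5.1.** Prox costs $O(n)$ calls in expectation. Its output satisfies $v\in\partial\Phi(y)$ and
$$\mathbb E\Big[\langle v,y-z\rangle+\frac{\|v\|^2}{2\lambda}\Big]\le0.\tag{5.1}$$

*Proof.* The cost is $O(n+\sum_{j\le J}4^j\rho^2)=O(n)$. The inclusion holds because $a_J-\lambda(y-z)\in\partial h(y)$.

Let $\hat y_j$ minimize $\phi_j=\Phi+\frac{\lambda_j}2\|\cdot-z\|^2$, and put $R=\|\hat y_J-z\|$. Adding $\phi_j(\hat y_j)\le\phi_j(\hat y_J)$ and $\phi_J(\hat y_J)\le\phi_J(\hat y_j)$ shows that $\|\hat y_j-z\|\le R$.

The vector $s_j=\nabla f(y_j)+a_j$ lies in $\partial\phi_j(y_j)$. Strong convexity and nonexpansiveness of the projection give
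$$\|y_j-\hat y_j\|\le\frac{\|s_j\|}{\lambda_j},\qquad\|y_j-\tilde x\|\le R+\frac{\|s_j\|}{\lambda_j},\qquad\phi_j(y_j)-\phi_j(\hat y_j)\le\frac{\|s_j\|^2}{2\lambda_j}.\tag{5.2}$$

We show by induction that $|s_j|_2\le\lambda_jR/2$. Stage $0$ is one exact proximal gradient step. Hence
$$\|s_0\|\le3\bar L\|y_0-\tilde x\|\le0.03\,(\lambda_0R+\|s_0\|),$$
which proves the base case. For $j\ge1$, (5.2) and $\lambda_{j-1}=2\lambda_j$ give
$$\phi_j(y_{j-1})\le\phi_{j-1}(y_{j-1})\le\phi_{j-1}(\hat y_j)+\frac{\|s_{j-1}\|^2}{4\lambda_j}\le\phi_j(\hat y_j)+\frac{\lambda_jR^2}2+\frac{\|s_{j-1}\|^2}{4\lambda_j}.$$
By the induction hypothesis, stage $j$ starts with expected gap at most $\frac34\lambda_jR^2$ and with $|y_{j-1}-\tilde x|_2\le\frac32R$. Lemma 3.5, applied conditionally on $y_{j-1}$, yields
$$|s_j|_2^2\le\Big(\frac{24}{100}+\frac{72}{100^2}\Big)\lambda_j^2R^2\le\frac{\lambda_j^2R^2}4.$$

Finally, $R\le\|y-z\|+\|s_J\|/\lambda$, so $|y-z|_2\ge R/2$ and $|s_J|_2\le\lambda|y-z|_2$. Squaring and substituting $s_J=v+\lambda(y-z)$ proves (5.1). ∎

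Inequality (5.1) is the relative error condition of Monteiro and Svaiter [18], taken in expectation. Their acceleration argument applies as follows.

*Proof of Theorem 2.1(b).* Put $\alpha_k=k/(2\lambda)$ and $A_k=k(k+1)/(4\lambda)$, so that $A_k=A_{k-1}+\alpha_k$ and $\alpha_k^2\le A_k/\lambda$. Starting from $y^0=w^0=x_0$, iterate
$$z^k=\frac{A_{k-1}y^{k-1}+\alpha_kw^{k-1}}{A_k},\qquad(y^k,v^k)=\mathrm{Prox}(z^k),\qquad w^k=w^{k-1}-\alpha_kv^k.$$
For a minimizer $x^*$ with $\|x^*-x_0\|\le D$, let
$$E_k=A_k(\Phi(y^k)-\Phi(x^*))+\tfrac12\|w^k-x^*\|^2.$$
Apply the subgradient inequality at $y^k$ to $y^{k-1}$ and to $x^*$. This gives
$$\begin{aligned}E_k-E_{k-1}&\le\langle v^k,A_ky^k-A_{k-1}y^{k-1}-\alpha_kx^*\rangle-\alpha_k\langle v^k,w^{k-1}-x^*\rangle+\tfrac{\alpha_k^2}2\|v^k\|^2\\&\le A_k\Big[\langle v^k,y^k-z^k\rangle+\frac{\|v^k\|^2}{2\lambda}\Big].\end{aligned}$$
By (5.1), $\mathbb EE_K\le E_0$, and hence
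$$\mathbb E\Phi(y^K)-\Phi(x^*)\le\frac{2\lambda\|x_0-x^*\|^2}{K^2}.\tag{5.3}$$
Take $K=\lceil D\sqrt{2\lambda/\varepsilon}\rceil$. Since $\lambda\le100\bar L\rho/\sqrt n$, the expected cost $O(nK)$ is as claimed. ∎

**Corollary 5.2.** If in addition $\Phi$ is $\mu$-strongly convex, $\Phi(x_0)-\inf\Phi\le\Delta$ and $\varepsilon\le\Delta/2$, then an $\varepsilon$-solution costs $O\big((n+n^{3/4}\sqrt{\rho L/\mu})\log(\Delta/\varepsilon)\big)$ calls in expectation.

*Proof.* By (5.3) and strong convexity, $K=\lceil\sqrt{8\lambda/\mu}\rceil$ iterations halve the expected gap. Restart $\lceil\log_2(\Delta/\varepsilon)\rceil$ times. ∎

## 6 Matching lower bounds

Fix $W$ as in Theorem 2.1(c). We use chain functions with hidden random directions, following [19, 20]. In our construction, each link is also guarded by random keys, one held by each node. A node reveals the next direction only if its input contains most of the keys sent to it.

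Fix a nondecreasing, $1$-Lipschitz, $C^\infty$ function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[3,\infty)$. A *link* is a function $\ell\in C^2(\mathbb R^2)$ with bounded first and second derivatives such that
$$\ell(\alpha,\beta)=0\qquad\text{whenever }\alpha\le4\text{ and }|\beta|\le1.\tag{6.1}$$
Given a constant $\theta_0$, its *chain* is $\mathcal C(\theta)=\sum_{k=1}^T\ell(\theta_{k-1},\theta_k)$.

**Lemma 6.1.** For each link there is $\Lambda\ge c\rho L/\sqrt n$, with $c>0$ depending only on $\ell,B,\vartheta$, such that the following holds. For all $T\ge1$, $\theta_0$ and $R,s>0$, there is a random instance with wiring $W$ that satisfies Assumptions 2.1–2.3 and has these properties.

1. The function $h$ is the indicator of the ball of radius $sR$ about $0$. For some orthonormal vectors $v_1,\dots,v_T$, we have $f(x)=\Lambda s^2\mathcal C(\theta)$, where $\theta_k=\langle v_k,x\rangle/s$.
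2. Any algorithm that makes at most $\vartheta nT/8$ calls in expectation outputs a point with $|\theta_T|<1$ with probability at least $1/2$.

*Proof.* Replacing the nodes by $sG_i(u/s,x/s)$ and $s^2F_i(u/s,x/s)$ preserves the assumptions, so take $s=1$.

*The instance.* Put
$$N=\lceil\vartheta n\rceil,\qquad\gamma=\vartheta\|W\|_F/n,\qquad a=\min\{1,\gamma\sqrt N\}.$$
Choose a set $\mathcal I$ of $N$ rows and, for each $i\in\mathcal I$, a set $\mathcal S_i$ of $N$ columns with $|W_{ij}|\ge\gamma$. Since $1/2\le\|W\|_F\le B\sqrt n$, we have $a\ge\vartheta^{3/2}\rho/(3B\sqrt n)$.

For a large integer $d$, let $\mathcal E=(\mathbb R^d)^T$ and $\mathcal U=(\mathbb R^d)^{n\times T}$, and write $u^{jk}$ for the blocks of $u\in\mathcal U$. Both spaces carry the usual Euclidean norm. Independently, draw $v_k$ uniformly from the unit sphere of the $k$-th block of $\mathcal E$, and draw keys $\sigma_{jk}$ uniformly from the unit sphere of $\mathbb R^d$.

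For each $k$, block $(j,k)$ of $G_j(u,x)$ is $\chi(\theta_{k-1})\sigma_{jk}$. Its other blocks are zero. Let $\zeta(t)=t\,(1-\chi(6|t|/a))$, so that $\zeta(t)=t$ for $|t|\le a/6$ and $\zeta(t)=0$ for $|t|\ge a/2$. For $i\in\mathcal I$, define
$$\omega_{ik}=\chi\Big(\frac{12}N\sum_{j\in\mathcal S_i}\Big\|\frac{u^{jk}}{W_{ij}}-\chi(\theta_{k-1})\sigma_{jk}\Big\|^2\Big),\qquad F_i(u,x)=\nu\sum_{k=1}^T\ell\big(\theta_{k-1},\,\theta_k-\omega_{ik}\zeta(\theta_k)\big),$$
with $\nu>0$ chosen below. Set $F_i=0$ for $i\notin\mathcal I$.

The true input of node $i$ has blocks $W_{ij}\chi(\theta_{k-1})\sigma_{jk}$. Every $\omega_{ik}$ therefore vanishes near $(u_i(x),x)$. It follows that $q(x)=0$ and $f=\Lambda\mathcal C(\theta)$, where $\Lambda=\nu N/n$.

*The assumptions.* Each $G_j$ is $1$-Lipschitz and independent of $u$. We take $b_j=0$ and $Q=0$, and it remains to make $F_i$ $L$-smooth. Write
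$$\omega_{ik}=\chi\big(12\|z-\chi(\theta_{k-1})\bar\sigma\|^2\big),\qquad z=N^{-1/2}(u^{jk}/W_{ij})_{j\in\mathcal S_i},\qquad\bar\sigma=N^{-1/2}(\sigma_{jk})_{j\in\mathcal S_i}.$$
The vector $\bar\sigma$ has Euclidean norm one, and $\omega_{ik}$ is locally constant where $\|z-\chi(\theta_{k-1})\bar\sigma\|>1/2$. Its first two derivatives in $(z,\theta_{k-1})$ are thus $O(1)$. The map $u\mapsto z$ has norm at most $1/a$, so its first two derivatives in $(u,x)$ are $O(1/a)$ and $O(1/a^2)$.

We also have $\zeta=O(a)$, $\zeta'=O(1)$ and $\zeta''=O(1/a)$. Hence $\omega_{ik}\zeta(\theta_k)$ has gradient $O(1)$ and Hessian $O(1/a)$, and each term of $F_i$ has Hessian $O(\nu/a)$. Terms whose indices have the same parity depend on disjoint blocks of variables. So $F_i$ is $(C_\ell\nu/a)$-smooth for a constant $C_\ell$ independent of $T$. Taking $\nu=aL/C_\ell$ gives Assumption 2.3 and the stated bound on $\Lambda$.

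*A reduced oracle.* Put $\tau=\lceil N/2\rceil$, and first consider an algorithm with at most $T\tau$ calls. Divide its calls into stages of length $\tau$. In stage $k$, the reduced oracle answers using modified nodes:

- in $G_j$, it drops the blocks with second index greater than $k$;
- in $F_i$ for $i\in\mathcal I$, it drops the terms with index greater than $k$, and replaces term $k$ by $\nu\ell(\theta_{k-1},0)$.

Its answer at node $j$ depends only on $\sigma_{jk}$ and on the directions and keys of the links before $k$.

A call $(i,u,x)$ in stage $k$ is *blind* if $|\theta_l|<a/6$ for all $l\ge k$, and $|\langle u^{jk},\sigma_{jk}\rangle|\le\|u^{jk}\|/2$ for every node $j$ not called earlier in that stage.

At a blind call, the true and modified nodes agree on a neighborhood of $(u,x)$. For $l>k$, block $l$ of $G_i$ vanishes there because $\theta_{l-1}<1$, and term $l$ of $F_i$ vanishes by (6.1). Term $k$ equals $\nu\ell(\theta_{k-1},(1-\omega_{ik})\theta_k)$, and there are two cases.

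- If $\theta_{k-1}<4$, both this term and its replacement vanish nearby.
- Otherwise $\chi(\theta_{k-1})=1$. At least $N/2$ nodes $j\in\mathcal S_i$ have not yet been called in this stage. For each of them, $\sigma_{jk}$ has squared distance at least $3/4$ from every multiple of $u^{jk}$. The argument of the outer $\chi$ in $\omega_{ik}$ is then at least $9/2$. So $\omega_{ik}=1$ nearby, and the term equals its replacement.

*The probability bound.* Run the algorithm against the reduced oracle, and consider a call in stage $k$. Condition on the algorithm's random seed, on the directions and keys of earlier links, and on the keys $\sigma_{jk}$ of the nodes already called in this stage. These determine the call, and the remaining hidden vectors are still independent and uniform.

A uniform unit vector $v\in\mathbb R^d$ satisfies $\mathbb E\langle v,w\rangle^2=\|w\|^2/d$. By Markov's inequality, the call fails to be blind with probability at most $(36TR^2/a^2+4n)/d$. The output is independent of $v_T$, so it has $|\theta_T|\ge1$ with probability at most $R^2/d$.

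For large $d$, with probability at least $3/4$, all calls are blind and the output has $|\theta_T|<1$. On this event, induction over the calls shows that the true and reduced runs coincide.

Finally, an algorithm with at most $\vartheta nT/8\le T\tau/4$ expected calls exceeds $T\tau$ calls with probability at most $1/4$. Applying the above to its truncation proves property 2. ∎

*Proof of Theorem 2.1(c).* All instances start at $x_0=0$. Let $\Gamma(t)=\int_{-\infty}^t\chi$. This function is convex, vanishes for $t\le1$, and satisfies $\Gamma(t)\ge\max\{0,t-3\}$.

*The nonconvex chain.* Take $\theta_0=6$ and the link
$$\ell(\alpha,\beta)=-\chi(\alpha-3)(2+\arctan\beta)+\Gamma(-\beta).$$
Then $\mathcal C(0)-\inf\mathcal C\le4T$. If $|\theta_T|<1$, let $k$ be the first index with $\theta_k<6$. Since $\partial_\alpha\ell\le0$,
$$\partial_k\mathcal C(\theta)\le-\frac1{1+\theta_k^2}-\chi(-\theta_k)\le-\frac1{37}.$$
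Every element of $\nabla f(x)+\partial h(x)$ has the form $\Lambda s\,w$, where
$$w=\sum_l\partial_l\mathcal C(\theta)v_l+tx/s,$$
with $t\ge0$, and $t=0$ unless $\|x\|=sR$. Suppose $\|w\|\le1/50$. Then $t=O(\sqrt T/R)$, so for large $R$ we have $\langle w,v_k\rangle\le-1/37+6t<-1/50$, a contradiction.

Thus $|\theta_T|<1$ forces $\operatorname{dist}(0,\nabla f(x)+\partial h(x))\ge\Lambda s/50$. Choose
$$s=100\varepsilon/\Lambda,\qquad T=\lfloor\Lambda\Delta/(40000\varepsilon^2)\rfloor.$$
The initial gap is at most $4T\Lambda s^2\le\Delta$. If $T\ge1$, Lemma 6.1 shows that $\vartheta nT/8$ expected calls leave a mean squared distance of at least $2\varepsilon^2$.

*The convex chain.* Take $\theta_0=9T$ and $\ell(\alpha,\beta)=\Gamma(\alpha-\beta-4)$. The chain is convex. It attains its minimum $0$ at $(9T,\dots,9T)$, which has norm $R=9T^{3/2}$. If $|\theta_T|<1$, then
$$\mathcal C(\theta)\ge\sum_{k=1}^T(\theta_{k-1}-\theta_k-7)=2T-\theta_T\ge T.$$
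Choose $T=\lfloor\sqrt{\Lambda D^2/\varepsilon}/18\rfloor$ and, if $T\ge1$, take $s=D/R$. Such a point then has gap at least $\Lambda D^2/(81T^2)\ge4\varepsilon$. By Lemma 6.1, $\vartheta nT/8$ expected calls leave an expected gap of at least $2\varepsilon$.

*The term $n$.* Take $\mathcal E=\mathbb R$, $h=0$, $G_i=0$ and $F_i=Lx^2/2$. Suppose an algorithm makes at most $n/2$ expected calls on this instance. Add $\pm nbx$, with a uniform sign, to the loss of one uniformly chosen node. With probability at least $1/2$ the algorithm never calls that node, and its output is then independent of the sign. Hence
$$\mathbb E|f'(\bar x)|^2\ge b^2/2,\qquad\mathbb Ef(\bar x)-\min f\ge b^2/(4L).$$
The choices $b=\sqrt{2L\Delta}$ and $b=LD$ respect the bounds $\Delta$ and $D$, respectively. They show that more than $n/2$ expected calls are needed in the stated ranges of $\varepsilon$.

In both settings the complexity is therefore at least $\frac\vartheta8n\max\{1,T\}$. Substituting $\Lambda\ge c\rho L/\sqrt n$ gives the orders in (a) and (b). ∎

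**Remark 6.2.** For $n\ge2$ a power of two, join two layers by a multiple of a Hadamard matrix. This gives a $1/2$-dense wiring with $\|W\|\le1$ and any prescribed $\|W\|_F\in[1/2,\sqrt{n/2}]$. The dependence on $\rho$ is thus sharp over its whole range.

## 7 Conclusions

For stable computation graphs with dense wiring, the Frobenius norm of the wiring determines how much sampling can save. At high accuracy, the saving over complete passes is of order $\sqrt n/\rho$ for stationary points and $(\sqrt n/\rho)^{1/2}$ for convex minimization, and no randomized algorithm does better.

The upper bounds also hold for sparse wirings, but need not be tight there. For example, a disjoint union of small graphs is an ordinary finite sum. A characterization for every sparse wiring remains open.

## Appendix A. The assumptions in the examples

For Examples I and II, suppose that each $G_i$ is $b$-Lipschitz with an $L_G$-Lipschitz Jacobian, and that each $F_i$ is $L_F$-smooth with $\|\nabla_uF_i\|\le b_F$. Once $Q$ is known, Assumption 2.3 holds with $L=L_F+QL_G$.

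**Example I.** The row and column sums of $W^k$ are at most $\binom nkn^{-k}\le1/k!$. The blocks of $(WJ)^k$ are bounded in norm by the entries of $b^kW^k$. Schur's test gives $\|(WJ)^k\|\le b^k/k!$, and the same holds for $W^\top$. Summing the Neumann series shows that $B=e^b$ suffices. Expanding (2.1) in the same way gives $Q=b_Fe^b$. Neither constant depends on $n$.

**Example II.** Here $\|W\|\le1$ and $(WJ)^p=(W^\top J)^p=0$, so $B=\sum_{k<p}b^k$ suffices. For weights $\pm1/w$, the absolute column sums are at most one, so $Q=b_FB$. For orthogonal blocks, a bound on $Q$ independent of $n$ is a separate hypothesis, which the instances of Section 6 satisfy.

**Example III.** Suppose the scores and their first two derivatives are bounded. Put $F_i(u,x)=\delta_i[\varphi(u+e^{s_i(x)}/i)-s_i(x)]$, where $\varphi$ has bounded first and second derivatives and agrees with $\log$ on the range of the risk-set averages. Hardy's inequality gives $\|W\|\le2$, and we may take $b_i=0$. By (2.1), $|q_j|=O(\sum_{i>j}1/i)$. Hence $B=O(1)$, $L=O(\log n)$ and $\rho=O(\sqrt{\log n})$.
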